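# Diversity-Multiplexing Tradeoff of Antenna Selection over Arbitrary Switching Networks: A Matroid Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Antenna selection allows a multiple-input multiple-output (MIMO) link to use a large array with few radio-frequency (RF) chains. Its optimal diversity-multiplexing tradeoff is known when the chains can be connected to every subset of the antennas. Practical switching networks are much sparser, and their tradeoff has not been determined. In this paper, the optimal tradeoff is derived for arbitrary switching networks at both ends of a Rayleigh fading link, for all array sizes and multiplexing gains. It is the lower convex envelope of finitely many points given by the matroid rank functions of the two networks, and it can be computed in polynomial time. In particular, switching within equal subarrays achieves the entire tradeoff of fully flexible selection. For $N$ antennas and $L$ chains, $N+L-\gcd(N,L)$ switches always suffice, and this number is the minimum for large arrays, whereas full flexibility requires $L(N-L+1)$. The exact tradeoff with zero-forcing receivers is also obtained for every network. With these receivers, subarray switching can lose diversity.

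## I. Introduction

The cost of a MIMO terminal is driven largely by its RF chains. Antenna selection reduces this cost by connecting a few chains to a well-chosen part of a larger array [1]. The connection is made by a network of switches, which has its own cost and insertion loss. For this reason, subarray switching and other partially connected networks have been proposed [2]–[4].

The high-SNR theory of antenna selection has been developed for fully flexible networks, which can activate every subset of the right size. For jointly encoded streams, Jiang and Varanasi [5] obtained the optimal diversity-multiplexing tradeoff of Zheng and Tse [6] with selection at both ends. For $L$ separately encoded streams and linear receivers, Zhang, Dai, Zhou and Hughes [7] showed that transmit selection gives diversity $(N_T-1)(N_R-1)$ when $L=2$, and bounded it for general $L$. Jaldén and Ottersten [8] proved that the general value is $(N_T-L+1)(N_R-L+1)$.

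Less is known about partially connected networks. The studies [2]–[4] give capacity bounds, approximations and simulations, and [3] reports only a slight loss from partial connectivity. To our knowledge, the tradeoff of such networks has remained undetermined, as has the number of switches needed to preserve the fully flexible tradeoff. The difficulty is that the quality of the best admissible subchannel is no longer governed by the singular values of the full channel. It depends on the position of the channel relative to the wiring, and the competing subchannels are strongly dependent.

In this paper, we solve the problem for every pair of networks. The subsets that a network can activate form a matroid. We use matroid duality to replace the search over subsets by a single rescaling of the channel, and then decompose the rescaled channel into layers by greedy pivoting. Each layer exhibits a low-rank block, whose probability is explicit. A submodularity argument shows that the resulting bound is attained. The formula contains the tradeoff of [5] and the linear-receiver diversity of [7], [8] as the fully flexible cases. It also shows that, with joint coding, a network with no redundant wiring can be as good as a fully flexible one.

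Section II gives the model. Section III derives the optimal tradeoff and applies it to network design. Section IV treats linear receivers, and Section V concludes. Two technical lemmas are proved in the Appendix.

## II. System Model and Problem Formulation

Let $E$ be the set of $N_T$ transmit antennas and $F$ the set of $N_R$ receive antennas. The channel $\mathbf H\in\mathbb C^{F\times E}$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is constant over a codeword. Its submatrix with rows $U$ and columns $S$ is $\mathbf H_{U,S}$.

A switching network is a bipartite graph between antennas and RF chains, with one edge for each switch. A set of antennas can be activated if it can be matched to distinct chains. These sets are the independent sets of a matroid [9]. We allow arbitrary matroids on $E$ and $F$, with rank functions $m_T$ and $m_R$, and put

$$L_T=m_T(E),\qquad L_R=m_R(F),\qquad L=\min(L_T,L_R)\ge1 .$$

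A fully flexible network has $m(A)=\min(|A|,m(\text{all antennas}))$. In subarray switching, each chain serves its own group of antennas, and $m(A)$ is the number of groups that meet $A$. A terminal without selection has $m(A)=|A|$.

A pair $(U,S)$ is *admissible* if both sets are independent, and *square* if $|U|=|S|$. The receiver knows $\mathbf H$, chooses an admissible pair, and feeds back $S$. It then observes

$$\mathbf Y=\sqrt{\rho/L_T}\,\mathbf H_{U,S}\mathbf X+\mathbf N, \tag{1}$$

where the noise is i.i.d. $\mathcal{CN}(0,1)$ and every codeword has average power at most $L_T$. The rate is $r\log\rho$. We write $f(\rho)\doteq\rho^{-d}$ if $-\log f(\rho)/\log\rho\to d$. The optimal tradeoff is the largest error exponent $d$ over all codes and selection rules. We consider $0<r<L$, and define the endpoints by continuity.

Throughout, $\varepsilon=\rho^{-1/2}$ and $x^+=\max(x,0)$. The constants in $O(\cdot)$ depend only on $N_T$ and $N_R$. We call $\mathbf H$ *bounded* if its entries have modulus at most $\log\rho$. Unbounded channels have probability smaller than every power of $1/\rho$.

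For square pairs, with the empty determinant equal to 1, define

$$v(U,S)=|S|+\log_\rho|\det\mathbf H_{U,S}|^2,\qquad \Phi(\mathbf H)=\max_{(U,S)\text{ square, admissible}}v(U,S). \tag{2}$$

**Lemma I**: *Suppose that $\Pr(\Phi\le r)\doteq\rho^{-d(r)}$ for $0<r<L$, where $d$ is continuous. Then $d(r)$ is the optimal tradeoff, and it is achieved with block length $L_T$.*

*Proof*: By the Cauchy–Binet formula,

$$\det\Big(\mathbf I+\frac{\rho}{L_T}\mathbf H_{U,S}\mathbf H_{U,S}^*\Big)=\sum_{\substack{U'\subseteq U,\ S'\subseteq S\\|U'|=|S'|}}\Big(\frac\rho{L_T}\Big)^{|S'|}|\det\mathbf H_{U',S'}|^2 .$$

Subsets of independent sets are independent. Hence the largest mutual information over admissible pairs is $\Phi\log\rho+O(1)$, and it is attained with $|S|=L_T$. Optimizing the input covariance changes it by $O(1)$. Fano's inequality, applied as in [6], bounds the error probability below by a positive constant times $\Pr(\Phi\le r-\eta)$, for each $\eta>0$.

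For achievability, use the approximately universal codes of [10], [11], which have length $L_T$. For each $\eta>0$, their error probability decays faster than every power of $1/\rho$, uniformly over bounded channels with mutual information at least $(r+\eta)\log\rho$. Let $\eta\to0$. ∎

We next describe the events that cause outage. A *bottleneck* is a triple $x=(A,B,j)$ with $A\subseteq E$, $B\subseteq F$ and an integer $0\le j\le\min(|A|,|B|)$. Its *width* and *cost* are

$$k(x)=j+m_T(E\setminus A)+m_R(F\setminus B),\qquad c(x)=(|A|-j)(|B|-j). \tag{3}$$

If $\mathbf H_{B,A}$ has rank at most $j$, then every admissible submatrix has rank at most $k(x)$. The cost is the codimension of this rank condition. Define

$$d_k=\min\{c(x):k(x)\le k\},\qquad k=0,\dots,L. \tag{4}$$

Let $d^*(r)$ be the lower convex envelope of the points $(k,d_k)$, extended by zero for $r\ge L$.

A bottleneck of cost zero has $j=|A|$ or $j=|B|$, so its width is at least $L$. The bottlenecks $(\emptyset,F,0)$ and $(E,\emptyset,0)$ show that $d_L=0$. Thus $d^*$ is convex and strictly decreasing on $[0,L]$, and

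$$c(x)\ge d^*(k(x))\quad\text{for every bottleneck }x. \tag{5}$$

## III. The Optimal Diversity-Multiplexing Tradeoff

**Theorem I**: *For every pair of switching networks, and more generally for every pair of matroids, the optimal diversity-multiplexing tradeoff of (1) is $d^*(r)$.*

We first bound the outage exponent from below, and then construct outage events that meet the bound. The last subsection turns to network design.

### A. Lower Bound on the Diversity

For weights $p\in\mathbb R^E$ and $q\in\mathbb R^F$, write $p(S)=\sum_{e\in S}p_e$, and likewise $q(U)$. Let $w_T(p)$ and $w_R(q)$ be the largest weights of independent sets. Define

$$V(p,q)=\max_{(U,S)\text{ square}}\big[v(U,S)-p(S)-q(U)\big]. \tag{6}$$

This maximum ignores the switching constraints. Clearly $\Phi\le V(p,q)+w_T(p)+w_R(q)$. The following converse is derived from Murota's intersection theorem in Appendix A.

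**Lemma II**: *Fix $\eta>0$. For all sufficiently large $\rho$ and every bounded $\mathbf H$, there are $p\in[0,1]^E$ and $q\in[0,1]^F$ with*

$$V(p,q)+w_T(p)+w_R(q)\le\Phi(\mathbf H)+\eta. \tag{7}$$

Fix $\eta$ with $1/\eta$ an integer, and put $K=\varepsilon^{-\eta}$. Consider weights $p_e$ ($e\in E$) and $z_f,\lambda_f$ ($f\in F$) in $\eta\mathbb Z\cap[0,1]$. For $0<t\le1$, define

$$A_t=\{e:p_e<t\},\quad B_t=\{f:z_f\ge t\},\quad C_t=\{f:\lambda_f\ge t\},\quad j_t=|B_t|-|C_t|. \tag{8}$$

We call $(p,z,\lambda)$ a *profile* if $\lambda_f\le z_f$ for all $f$ and $j_t\le|A_t|$ for all $t$. Each *layer* $x_t=(A_t,B_t,j_t)$ is then a bottleneck, with cost $(|A_t|-j_t)|C_t|$.

We say that $\mathbf H$ *fits* the profile if there is a matrix $\mathbf W\in\mathbb C^{F\times F}$, unit lower triangular in some ordering of $F$, such that

$$|W_{fg}|\le K\varepsilon^{(\lambda_f-z_g)^+},\qquad |(\mathbf{WH})_{fe}|\le K\varepsilon^{(\lambda_f-p_e)^+} \tag{9}$$

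for all $f,g\in F$ and $e\in E$.

**Lemma III**: *For sufficiently large $\rho$, every bounded $\mathbf H$ fits a profile with*

$$\int_0^1k(x_t)\,dt\le\Phi(\mathbf H)+O(\eta). \tag{10}$$

*Proof*: Take $p,q$ from Lemma II and round them up to multiples of $\eta$. This does not increase $V$, and it increases $w_T+w_R$ by $O(\eta)$. Put $z_f=1-q_f$ and

$$\mathbf M=\big[\,\mathbf H\operatorname{diag}(\varepsilon^{p_e}),\ \operatorname{diag}(\varepsilon^{z_f})\,\big].$$

Each column of $\mathbf M$ has a *weight*, namely its exponent $p_e$ or $z_f$.

Apply Gaussian elimination with complete pivoting to $\mathbf M$. At each step, choose the largest entry in the remaining rows, and use its row to clear its column in the other remaining rows. The result is $\mathbf{WM}$, where $\mathbf W$ is unit lower triangular in the pivot order and has entries of modulus at most $2^{N_R}$. The pivot of row $f$ is a largest entry of that row of $\mathbf{WM}$. Write its modulus as $\varepsilon^{\ell_f}$, and let $a_f$ be the weight of its column. The pivots are nonzero, since $\mathbf M$ has full row rank, and they lie in distinct columns.

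Since $W_{ff}=1$, row $f$ contains the entry $\varepsilon^{z_f}$, so $\ell_f\le z_f$. Also $\varepsilon^{\ell_f}\le N_R2^{N_R}(\log\rho)\,\varepsilon^{a_f}$, so $\ell_f>a_f-\eta$ for large $\rho$. Let $\lambda_f$ be $\ell_f$ rounded up to a multiple of $\eta$. Then

$$a_f\le\lambda_f\le z_f .$$

The rows with $\lambda_f<t$ have distinct pivot columns of weight less than $t$. Therefore $N_R-|C_t|\le|A_t|+N_R-|B_t|$, that is, $j_t\le|A_t|$. We have obtained a profile.

Every entry in row $f$ of $\mathbf{WM}$ is at most $K\varepsilon^{\lambda_f}$ in modulus. For large $\rho$, the entries of $\mathbf W$ and $\mathbf{WH}$ are also at most $K$. Together these bounds give (9).

The product of the pivots is, up to sign, a maximal minor of $\mathbf M$. Its columns are $S$ in the first block and $F\setminus U$ in the second, for some square pair $(U,S)$. Hence

$$\varepsilon^{\sum_f\ell_f}=|\det\mathbf H_{U,S}|\,\varepsilon^{p(S)+z(F\setminus U)},$$

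and consequently

$$\int_0^1j_t\,dt=\sum_f(z_f-\lambda_f)\le\sum_f(z_f-\ell_f)=v(U,S)-p(S)-q(U)\le V(p,q).$$

Finally, the greedy algorithm for a maximum-weight independent set [9] gives

$$w_T(p)=\int_0^1m_T(E\setminus A_t)\,dt,\qquad w_R(q)=\int_0^1m_R(F\setminus B_t)\,dt .$$

Adding the three integrals and using (7) proves (10). ∎

The next count is an analogue, over $\mathbb C$, of Birkhoff's count of the subgroups of a given type in an abelian $p$-group [12].

**Lemma IV**: *For each profile,*

$$\Pr(\mathbf H\text{ fits the profile})\le O(1)\,\rho^{-\int_0^1c(x_t)\,dt+O(\eta)}. \tag{11}$$

*Proof*: There are $N_R!$ orderings of $F$, so we may fix one. Suppose that $\mathbf W$ satisfies (9). We first replace it by a matrix from a finite list.

For each row $f$, visit the earlier indices $g$ in decreasing order. Subtract a multiple of the original row $g$, with coefficient of modulus at most $\varepsilon^{(\lambda_f-\lambda_g)^+}$, so that entry $(f,g)$ belongs to

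$$\varepsilon^{(\lambda_f-\lambda_g)^+}(\mathbb Z+i\mathbb Z).$$

Triangularity ensures that the entries already rounded are unchanged. For every real $a$,

$$(\lambda_f-\lambda_g)^++(\lambda_g-a)^+\ge(\lambda_f-a)^+ .$$

Thus the new matrix satisfies (9) with $N_RK$ in place of $K$.

Since $\lambda_g\le z_g$, the number of possible values of entry $(f,g)$ is

$$O(K^2)\,\rho^{(\lambda_f-\lambda_g)^+-(\lambda_f-z_g)^+}.$$

The last exponent is the length of $\{t:f\in C_t,\ g\in B_t\setminus C_t\}$. Summing over $f$ and $g$, the list has at most

$$O(1)\,\rho^{\int_0^1|C_t|j_t\,dt+O(\eta)} \tag{12}$$

members.

For a fixed member $\mathbf W$, the map $\mathbf H\mapsto\mathbf{WH}$ preserves volume, and $\mathbf H$ has a bounded density. The second condition in (9), with $N_RK$ in place of $K$, therefore has probability at most

$$O(1)\,\rho^{-\sum_{f,e}(\lambda_f-p_e)^++O(\eta)}=O(1)\,\rho^{-\int_0^1|C_t||A_t|\,dt+O(\eta)}. \tag{13}$$

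The product of (12) and (13) is (11). ∎

**Proposition I**: $\Pr(\Phi\le r)\le\rho^{-d^*(r)+o(1)}$.

*Proof*: By Lemma III, a bounded channel with $\Phi\le r$ fits a profile of average width at most $r+O(\eta)$. By (5) and Jensen's inequality,

$$\int_0^1c(x_t)\,dt\ge d^*\Big(\int_0^1k(x_t)\,dt\Big)\ge d^*(r+O(\eta)).$$

The number of profiles does not depend on $\rho$. Apply Lemma IV, let $\rho\to\infty$, and then let $\eta\to0$. ∎

### B. Upper Bound on the Diversity

Between the vertices of $d^*$, two bottlenecks must be combined in one channel. We first do this for *nested* bottlenecks $x=(A,B,j)$ and $x'=(A',B',j')$, meaning that $A\subseteq A'$ and $B\supseteq B'$.

We use the following coordinates. Given a $j\times j$ pivot block of a matrix, keep its $j$ rows and $j$ columns, and replace the other entries by the Schur complement. This change of variables preserves volume. Call the pivot rows and columns *standard* if the pivot block is entrywise within $1/(2j+1)$ of the identity and their other entries have modulus at most 1. These choices have a fixed positive volume. For such a choice, the matrix is the sum of a rank-$j$ matrix with entries $O(1)$ and the Schur complement padded with zeros.

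**Lemma V**: *Let $x,x'$ be nested and let $0\le\theta\le1$. With probability at least a positive constant times $\rho^{-\theta c(x)-(1-\theta)c(x')}$,*

$$\Phi\le\theta k(x)+(1-\theta)k(x')+o(1).$$

*Proof*: Transposing $\mathbf H$, exchanging $x$ and $x'$, and replacing $\theta$ by $1-\theta$ preserves the statement. We may thus assume $j\le j'$. Choose $A_0\subseteq A$ and $B_0\subseteq B'$ of size $j$. Let $\widetilde{\mathbf H}$ be the Schur complement of the block $B_0\times A_0$.

Let $\mathbf Z$ be the block of $\widetilde{\mathbf H}$ on $(B'\setminus B_0)\times(A'\setminus A_0)$, with the columns in $A$ multiplied by $\varepsilon^{-\theta}$. Fix a pivot block of order $j'-j$ in $\mathbf Z$. Impose these conditions:

1. The pivot rows and columns of $\mathbf H$ and of $\mathbf Z$ are standard.
2. The Schur complement in $\mathbf Z$ has entries of modulus at most $\varepsilon^{1-\theta}$.
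3. The entries of $\widetilde{\mathbf H}$ on $(B\setminus B')\times(A\setminus A_0)$ have modulus at most $\varepsilon^\theta$. Its other entries outside the block defining $\mathbf Z$ have modulus at most 1.

Condition 2 contributes a volume factor $\rho^{-(1-\theta)c(x')}$. The rescaling in $\mathbf Z$ and condition 3 together contribute

$$\rho^{-\theta(|B'|-j)(|A|-j)}\,\rho^{-\theta|B\setminus B'|(|A|-j)}=\rho^{-\theta c(x)}.$$

All entries of $\mathbf H$ are $O(1)$ on this event, so its density is bounded below there. This gives the stated probability.

Now set

$$p=\theta\mathbf 1_{E\setminus A}+(1-\theta)\mathbf 1_{E\setminus A'},\qquad q=\theta\mathbf 1_{F\setminus B}+(1-\theta)\mathbf 1_{F\setminus B'},$$

and let $G_{fe}=\varepsilon^{p_e+q_f-1}H_{fe}$. The scaling factor is $\varepsilon^{-1}$ on $B'\times A$, $\varepsilon^{\theta-1}$ on $B'\times(A'\setminus A)$, $\varepsilon^{-\theta}$ on $(B\setminus B')\times A$, and at most 1 elsewhere. In particular, the block of $\widetilde{\mathbf H}$ defining $\mathbf Z$ is scaled to $\varepsilon^{\theta-1}\mathbf Z$.

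It follows that $\mathbf G$ is a sum of three matrices. The first has rank at most $j$ and norm $O(\varepsilon^{-1})$. The second has rank at most $j'-j$ and norm $O(\varepsilon^{\theta-1})$. The third has norm $O(1)$. By Weyl's singular value inequalities, every minor of $\mathbf G$ is $O(\varepsilon^{-\theta j-(1-\theta)j'})$.

For a square admissible pair,

$$v(U,S)=\log_\rho|\det\mathbf G_{U,S}|^2+p(S)+q(U).$$

Here $p(S)\le\theta m_T(E\setminus A)+(1-\theta)m_T(E\setminus A')$, and likewise for $q(U)$. Adding the three bounds proves the lemma. ∎

Adjacent vertices of $d^*$ may be attained by bottlenecks that are not nested. To handle this, we minimize $c+\mu k$ over $j$ for fixed $\mu\ge0$, and define

$$h_\mu(s,t)=\min_{0\le j\le\min(s,t)}\big[(s-j)(t-j)+\mu j\big],$$

$$\Psi_\mu(A,B)=h_\mu(|A|,|B|)+\mu\big[m_T(E\setminus A)+m_R(F\setminus B)\big]. \tag{14}$$

**Lemma VI**: *On the nonnegative integers, $h_\mu$ is concave in each variable and supermodular. Consequently, $\Psi_\mu$ is a submodular function of the set $A\cup(F\setminus B)$.*

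The proof is given in Appendix B.

**Proposition II**: $\Pr(\Phi\le r)\ge\rho^{-d^*(r)-o(1)}$.

*Proof*: Fix $0<r'<r$. Choose an edge of $d^*$ with endpoints $k_1\le r'\le k_2$ and slope $-\mu<0$. Write its line as $d=\psi-\mu k$. By (5), every bottleneck satisfies $c+\mu k\ge\psi$.

Let $x_i=(A_i,B_i,j_i)$ attain $d_{k_i}$, for $i=1,2$. Since $k(x_i)\le k_i$, the preceding inequality forces $k(x_i)=k_i$ and $c(x_i)+\mu k(x_i)=\psi$. Hence both pairs $(A_i,B_i)$ minimize $\Psi_\mu$.

The minimizers of a submodular function are closed under union. By Lemma VI, $(A_1\cup A_2,B_1\cap B_2)$ is also a minimizer. With an optimal $j$, it gives a bottleneck $x_0$ on the same line, nested with both $x_1$ and $x_2$.

The number $r'$ lies between $k(x_0)$ and at least one of $k_1,k_2$. Apply Lemma V to that pair, with $\theta$ chosen to give average width $r'$. The average cost is $\psi-\mu r'=d^*(r')$. Thus $\Pr(\Phi\le r)\ge\rho^{-d^*(r')-o(1)}$. Let $r'\uparrow r$. ∎

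Propositions I and II, together with Lemma I, prove Theorem I.

Remark: The proof uses only that the density of $\mathbf H$ is bounded, that it is bounded below on compact sets, and that unbounded channels are negligible. Theorem I therefore also holds for correlated Rayleigh and Rician fading with any nonsingular covariance.

**Corollary I**: *For $0\le r\le L$,*

$$d^*(r)=\max_{\mu\ge0}\Big[\min_{A,B}\Psi_\mu(A,B)-\mu r\Big]. \tag{15}$$

*The whole curve can be computed in polynomial time from the two rank functions.*

*Proof*: Equation (15) expresses the convex envelope through its supporting lines. Each inner minimum is a submodular minimization, which takes polynomial time [13]. Starting with the endpoints, minimize at the slope of the chord between two known points. This either certifies the chord or finds a new point of the envelope with integer abscissa. Thus $O(L)$ minimizations suffice. ∎

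For example, let three transmit chains serve subarrays of sizes 6, 1 and 1, and let the receiver use all of its three antennas. Then $(d_0,\dots,d_3)=(24,6,2,0)$, compared with $(24,14,6,0)$ for fully flexible selection.

### C. Networks That Preserve the Full Tradeoff

Let $d_{\rm full}$ be the lower convex envelope of $(L,0)$ and the points $(k,(N_T-k)(N_R-k))$ for $0\le k<L$. This is the fully flexible tradeoff of [5].

A matroid of rank $L_0$ on $N$ elements is called *uniformly dense* if $m(A)\ge L_0|A|/N$ for every set $A$. Fully flexible networks and networks of equal subarrays both have this property.

**Theorem II**:

*(a) If both matroids are uniformly dense, then $d^*=d_{\rm full}$.*

*(b) For all $1\le L_0\le N$, there is a uniformly dense network with $N$ antennas, $L_0$ chains, rank $L_0$ and $N+L_0-\gcd(N,L_0)$ switches. No such network has fewer switches.*

*(c) If $L_T=L$ and $N_TN_R\ge L(N_T+N_R-1)$, then $d^*=d_{\rm full}$ requires the transmit matroid to be uniformly dense. The same holds at the receiver if $L_R=L$.*

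*Proof*: (a) Put $s=|A|$ and $t=|B|$. Uniform density gives

$$\Psi_\mu(A,B)\ge h_\mu(s,t)+\mu L_T(1-s/N_T)+\mu L_R(1-t/N_R).$$

By Lemma VI, the right side is concave in each variable. Its minimum is therefore attained with $s\in\{0,N_T\}$ and $t\in\{0,N_R\}$. At these four corners the inequality is an equality. Hence

$$\min\Psi_\mu=\min\{h_\mu(N_T,N_R),\ \mu L\}.$$

Substitution in (15) gives $d_{\rm full}$.

(b) Put $g=\gcd(N,L_0)$. Divide $[0,NL_0)$ into $N$ antenna intervals of length $L_0$, and also into $L_0$ chain intervals of length $N$. Install a switch wherever two intervals overlap. This uses $N+L_0-g$ switches.

Comparing lengths shows that every antenna set $A'$ has a neighborhood $\Gamma(A')$ of at least $L_0|A'|/N$ chains. By König's theorem,

$$m(A)=\min_{A'\subseteq A}\big(|A\setminus A'|+|\Gamma(A')|\big)\ge L_0|A|/N .$$

Conversely, consider a connected component of a uniformly dense network, with $n_i$ antennas and $l_i$ chains. Then $l_i\ge L_0n_i/N$. Summing over the components forces equality for each of them, so $l_i$ is a positive multiple of $L_0/g$. There are at most $g$ components, and hence at least $N+L_0-g$ edges.

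(c) For $1\le k<L$,

$$(N_T-k)(N_R-k)-N_TN_R(1-k/L)=k\big(N_TN_R/L-N_T-N_R+k\big)\ge0 .$$

Thus $d_{\rm full}(r)=N_TN_R(1-r/L)$. If $d^*=d_{\rm full}$, apply (5) to the bottleneck $(A,F,0)$:

$$|A|N_R\ge N_TN_R\big(1-m_T(E\setminus A)/L\big).$$

This is uniform density. The receive side is symmetric. ∎

Remark: In a fully flexible network, each chain must reach an antenna of every $L_0$-element set. It therefore needs at least $N-L_0+1$ switches, and the network needs at least $L_0(N-L_0+1)$.

## IV. Extension to Linear Receivers

Now let $L=L_T\le L_R$. Suppose that $L$ separately encoded streams, each of rate $(r/L)\log\rho$, are detected by zero forcing. The SNR of a stream is $\rho/L$ times the squared distance from its column to the span of the other selected columns. The diversity is governed by the weakest stream, and it is optimal to select the antennas that make this stream strongest [7, Lemma 1], [14].

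The smallest of these distances lies between $\sigma_L(\mathbf H_{U,S})$ and $\sqrt L\,\sigma_L(\mathbf H_{U,S})$, where $\sigma_L$ denotes the $L$th largest singular value. We therefore study

$$\sigma^*=\max\{\sigma_L(\mathbf H_{U,S}):(U,S)\text{ admissible},\ |S|=L\le|U|\}.$$

**Theorem III**: *For every pair of matroids with $L=L_T\le L_R$, we have $\Pr(\sigma^*\le\varepsilon)\doteq\rho^{-d_{L-1}}$. Consequently, the optimal zero-forcing tradeoff is $d_{L-1}(1-r/L)$.*

*Proof*: Take a bottleneck $(A,B,j)$ of width at most $L-1$ and cost $d_{L-1}$. In the coordinates of Section III.B, require the Schur complement in $\mathbf H_{B,A}$ to have entries of modulus at most $\varepsilon$. With probability at least a positive constant times $\rho^{-d_{L-1}}$, this block is then within $O(\varepsilon)$ of a matrix of rank $j$. On this event $\sigma^*=O(\varepsilon)$. Rescaling $\varepsilon$ by a constant gives the required lower bound on the probability.

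For the upper bound, let $\mathbf H$ be bounded with $\sigma^*\le\varepsilon$. An admissible $L\times L$ minor is at most $\varepsilon$ times the product of the $L-1$ largest singular values of its submatrix. It is therefore at most $L\varepsilon$ times the largest minor of order $L-1$ in that submatrix. Hence there is a square admissible pair with

$$|S|\le L-1,\qquad v(U,S)\ge\Phi-o(1). \tag{16}$$

Take the profile and the matrix $\mathbf W$ from Lemma III. Let $J=\{t\in(0,1]:k(x_t)\ge L\}$, and write $J^c$ for its complement in $(0,1]$. We show that $J$ has length $O(\eta)$.

Let $\varphi(t)$ be the length of $J^c\cap(0,t]$, and define

$$\mathbf M'=\big[\,\mathbf H\operatorname{diag}(\varepsilon^{\varphi(p_e)}),\ \operatorname{diag}(\varepsilon^{\varphi(z_f)})\,\big].$$

Since $\varphi(\lambda)-\varphi(a)\le(\lambda-a)^+$, condition (9) bounds every entry in row $f$ of $\mathbf{WM}'$ by $K\varepsilon^{\varphi(\lambda_f)}$. As $\det\mathbf W=1$, the maximal minor of $\mathbf M'$ on the columns $S$ and $F\setminus U$ is at most $N_R!\,K^{N_R}\varepsilon^{\sum_f\varphi(\lambda_f)}$ in modulus. Taking logarithms and using $\varphi(1)=1-|J|$, we obtain for large $\rho$

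$$\begin{aligned}
v(U,S)-|J||S|
&\le\sum_{e\in S}\varphi(p_e)+\sum_{f\in U}\big(\varphi(1)-\varphi(z_f)\big)+\sum_{f\in F}\big(\varphi(z_f)-\varphi(\lambda_f)\big)+O(\eta)\\
&=\int_{J^c}\big(|S\setminus A_t|+|U\setminus B_t|+j_t\big)\,dt+O(\eta)\\
&\le\int_{J^c}k(x_t)\,dt+O(\eta)\\
&\le\Phi-L|J|+O(\eta).
\end{aligned}$$

The last step uses (10). By (16), the left side is at least $\Phi-(L-1)|J|-o(1)$. Thus $|J|=O(\eta)$.

Every layer outside $J$ has cost at least $d_{L-1}$. Lemma IV and a union bound over profiles give $\Pr(\sigma^*\le\varepsilon)\le\rho^{-d_{L-1}+O(\eta)}$. Let $\eta\to0$.

Finally, the weakest stream is in outage when $(\sigma^*)^2$ falls below $\rho^{-(1-r/L)}$, up to constant factors. Replacing $\rho$ by $\rho^{1-r/L}$ gives the tradeoff. ∎

**Corollary II**: *Let the transmitter use $L$ equal subarrays, and let the receiver use all $N_R\ge L$ antennas. The zero-forcing diversity order is*

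$$d_{L-1}=\min\big\{(N_T-L+1)(N_R-L+1),\ N_TN_R/L\big\}. \tag{17}$$

*Proof*: We may take $B=F$ in (4), because adding an antenna to $B$ and increasing $j$ by one preserves the width and lowers a positive cost. We may also take $E\setminus A$ to be a union of $i\le L-1$ subarrays, and $j=L-1-i$. The cost is then

$$\big((L-i)(N_T/L-1)+1\big)(N_R-L+1+i).$$

This is concave in $i$. Its values at $i=0$ and $i=L-1$ are the two terms in (17). ∎

Remark: The first term of (17) is the fully flexible value of [7], [8]. Subarray switching preserves it when $N_R=L$, but need not do so for larger receive arrays. For $N_T=16$, $L=4$ and $N_R=8$, subarrays use 16 switches instead of at least 52. With joint coding, both networks achieve $128(1-r/4)$. With zero forcing, their diversity orders are 32 and 65, respectively.

## V. Conclusions

We have determined the optimal diversity-multiplexing tradeoff of antenna selection for arbitrary switching networks at both terminals, and the corresponding tradeoff for zero-forcing receivers. Both are governed by the same bottlenecks. With joint coding, uniformly dense networks lose nothing, and the fewest switches for such a network are $N+L-\gcd(N,L)$. With zero forcing, a sparse network can reduce the diversity substantially.

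These results concern high-SNR exponents under optimal selection. The SNR offset between networks with the same tradeoff, and the tradeoff of greedy selection rules, remain to be determined.

## Appendix: Technical Results in the Proof of Theorem I

### Appendix A: Proof of Lemma II

Let $\Omega$ be a finite set. A function $\omega:2^\Omega\to\mathbb R\cup\{-\infty\}$ is *M$^\natural$-concave* if, for all sets $Q,Q'$ and all $i\in Q\setminus Q'$,

$$\omega(Q)+\omega(Q')\le\max\Big\{\omega(Q-i)+\omega(Q'+i),\ \max_{l\in Q'\setminus Q}\big[\omega(Q-i+l)+\omega(Q'+i-l)\big]\Big\}.$$

The function equal to 0 on the independent sets of a matroid, and to $-\infty$ elsewhere, has this property. The property is preserved by complementing the argument and by direct sums [15].

We use Murota's intersection theorem [15, Theorem 8.17]: *if $\omega_1$ and $\omega_2$ are M$^\natural$-concave and are both finite at some set, then there is $\pi\in\mathbb R^\Omega$ such that*

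$$\max_Q\big[\omega_1(Q)+\omega_2(Q)\big]=\max_Q\big[\omega_1(Q)-\pi(Q)\big]+\max_Q\big[\omega_2(Q)+\pi(Q)\big]. \tag{18}$$

Suppose that Lemma II fails along a sequence of bounded channels with $\rho\to\infty$. Pass to a subsequence on which every $v(U,S)$ converges in $[-\infty,\infty)$. Until the last step, $v$, $V$ and $\Phi$ denote the limits.

Take $\Omega=E\sqcup F$. For square pairs put $\omega_1(S\cup(F\setminus U))=v(U,S)$, and put $\omega_1=-\infty$ on all other sets. These values are limits of normalized logarithms of the maximal minors of $[\sqrt\rho\,\mathbf H,\mathbf I]$. The Grassmann–Plücker relation gives the exchange inequality with an error $O(1/\log\rho)$. Hence $\omega_1$ is M$^\natural$-concave.

Let $\omega_2(Q)=0$ if $Q\cap E$ and $F\setminus Q$ are independent in their respective matroids, and let $\omega_2(Q)=-\infty$ otherwise. This function is also M$^\natural$-concave, and both functions vanish at $Q=F$. With $p_e=\pi_e$ and $q_f=-\pi_f$, equation (18) becomes

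$$\Phi=V(p,q)+w_T(p)+w_R(q). \tag{19}$$

It remains to place the weights in $[0,1]$. Replacing negative weights by zero leaves $w_T$ and $w_R$ unchanged and does not increase $V$.

Next, replace all weights larger than 1 by 1. This does not increase $w_T$ or $w_R$. Since the channels are bounded, Laplace expansion gives

$$v(U,S)\le1+\max_{f\in U}v(U-f,S-e)\qquad(e\in S),$$

and the analogous inequality for a row. An index of weight 1 can therefore be deleted, together with an index on the other side, without decreasing the expression in (6). The new maximum is thus attained by a pair with no truncated index, so $V$ has not increased.

We now have fixed weights in $[0,1]$ for which the right side of (19) is at most $\Phi$. They satisfy (7) for all sufficiently late members of the sequence, a contradiction. ∎

### Appendix B: Proof of Lemma VI

For integers $n\ge0$, let $\phi(n)=\min(\mu,n)$. Define an even function $G$ on $\mathbb Z$ by

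$$G(0)=G(1)=0,\qquad G(n+1)-G(n-1)=\phi(n)\quad(n\ge1).$$

The recurrence also holds at $n=0$. We have

$$(s-j)(t-j)=\sum_{i=1}^{\min(s,t)-j}(|s-t|+2i-1).$$

Thus $(s-j)(t-j)+\mu j$ is obtained from the sum for $j=0$ by replacing its $j$ largest terms by $\mu$. The best choice replaces exactly the terms that exceed $\mu$. Hence

$$h_\mu(s,t)=\sum_{i=1}^{\min(s,t)}\phi(|s-t|+2i-1)=G(s+t)-G(s-t).$$

Let $\Delta(n)=G(n+1)-2G(n)+G(n-1)$, which is even in $n$. For $n\ge0$,

$$\Delta(n)+\Delta(n+1)=\phi(n+1)-\phi(n).$$

The right side is nonnegative and nonincreasing in $n$. It follows that $\Delta(n+2)\le\Delta(n)$ for $n\ge0$. Since $|s-t|\le s+t$ and the two numbers have the same parity,

$$\Delta(s-t)\ge\Delta(s+t).$$

The second difference of $h_\mu$ in either variable is $\Delta(s+t)-\Delta(s-t)\le0$. Its mixed difference is

$$\begin{aligned}
&h_\mu(s+1,t+1)-h_\mu(s+1,t)-h_\mu(s,t+1)+h_\mu(s,t)\\
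&\qquad=\Delta(s+t+1)+\Delta(s-t)\ \ge\ \Delta(s+t+1)+\Delta(s+t)\ \ge\ 0 .
\end{aligned}$$

This proves concavity and supermodularity.

Adding an element to $A\cup(F\setminus B)$ either increases $s$ or decreases $t$. For two additions of the same kind, the submodular inequality for $h_\mu(|A|,|B|)$ is concavity. For two additions of different kinds, it is supermodularity. The two rank terms in (14) are submodular as well, so $\Psi_\mu$ is submodular. ∎
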